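\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\GaL}{\Gamma\mathrm L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\coker}{coker}
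\DeclareMathOperator{\HM}{H}

\title{Pfaffian hypersurfaces, automorphisms of $p$-groups,\\ and points of linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the isomorphism types, and the orders of the automorphism groups, of the finite $p$-groups arising from linear determinantal representations of geometrically integral hypersurfaces of any degree and dimension. For odd $p$ we do the same for Pfaffian representations. This extends results of Stanojkovski--Voll and Maglione--Stanojkovski on Weierstrass cubics. For Hessian matrices of cubic forms in many variables, we show that any linear algebraic group over $\Q$ can take the role that $3$-torsion points play for elliptic curves. Finally, we prove that the orders of the automorphism groups are polynomial on Frobenius sets for every unipotent group scheme, and we decide when they are quasipolynomial.
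\end{abstract}

\tableofcontents

\section{Introduction and main results}

A matrix of linear forms over a finite field defines both a $p$-group and a projective variety, and one expects the symmetries of the variety to govern those of the group. Stanojkovski and Voll \cite[Thm.~1.1]{SV} confirmed this for Hessian representations of elliptic curves, and were thus able to explain an example of du Sautoy and Vaughan-Lee \cite{dSVL}. Maglione and Stanojkovski \cite{MS} went on to treat all determinantal representations of Weierstrass cubics in characteristic at least~$5$. A theory for general determinantal varieties was left as an open problem in \cite[\S1.5.1]{SV}.

In this paper we remove the restrictions on the degree, the dimension, the singularities and the characteristic. Throughout, $F$ is a finite field of order $q=p^f$ and $T$ is the space of linear forms in $y_1,\dots,y_n$ over $F$. An alternating $m\times m$ matrix $A$ with entries in $T$ defines a group $G(A)$ of order $q^{m+n}$; see Section~\ref{ss:groups}. The groups ${\bf G}_B(F)$ of \cite{SV} are those with
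\[
A=\widehat B=\begin{pmatrix}0&B\\-B^\top&0\end{pmatrix},
\]
and $\Pf(\widehat B)=\pm\det B$ for square $B$. \emph{If $p=2$, we only admit matrices of the form~$\widehat B$.}

\begin{theorem}\label{th:main}
Let $n\ge2$ and let $A$ be an alternating $m\times m$ matrix whose entries span $T$ and whose Pfaffian is absolutely irreducible. Let $X\subset\mathbb P^{n-1}$ be the Pfaffian hypersurface and $\cF$ the cokernel of $A:\cO(-1)^m\to\cO^m$. Write $\Aut(X,\cF)$ for the group of semilinear projective transformations $\gamma\in\mathrm P\GaL_n(F)$ with $\gamma^*\cF\cong\cF$. Then the following hold.
\begin{enumerate}
\item[(1)] $\End(\cF)$ is one of $F$, $F[\varepsilon]/(\varepsilon^2)$, $F\times F$, $\F_{q^2}$ and $\Mat_2(F)$.
\item[(2)] Put $s=2(q-1)^2$ if $p=2$ and $\End(\cF)\cong\Mat_2(F)$, and $s=|\End(\cF)^\times|$ otherwise. Then
\[
|\Aut(G(A))|=q^{mnf}\cdot s\cdot|\Aut(X,\cF)|.
\]
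\item[(3)] If $A'$ is another such matrix, with cokernel $\cF'$, then $G(A)\cong G(A')$ if and only if $\gamma^*\cF\cong\cF'$ for some $\gamma\in\mathrm P\GaL_n(F)$.
\end{enumerate}
\end{theorem}

\noindent
If $p$ is odd and $A=\widehat B$ with $B$ symmetric, then $s=|\GL_2(F)|$, as in \cite{SV}. Below we make the theorem explicit for plane cubics and then extend it in three directions. All results stated in this introduction are proved in Section~\ref{s:proofs}.

\subsection{The groups}\label{ss:groups}

Let $\beta$ be a matrix with entries in $T$ and $\beta-\beta^\top=A$. The group $G(A)$ is the set $F^m\times T$ with product
\[
(v,t)(v',t')=(v+v',\,t+t'+v^\top\beta v').
\]
For odd $p$ it has exponent $p$, and its isomorphism type does not depend on $\beta$. For $p=2$ and $A=\widehat B$ we take $\beta=\left(\begin{smallmatrix}0&B\\0&0\end{smallmatrix}\right)$; squaring is then given by the quadratic map $Q_A(u,w)=u^\top Bw$. The Lie algebra $\g(A)$ is $F^m\oplus T$ with bracket $[(v,t),(v',t')]=(0,v^\top Av')$.

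\subsection{All smooth plane cubics}

A \emph{datum} $(E,\rho,x,\eta)$ over $F$ consists of
\begin{itemize}
\item an elliptic curve $E$ over $F$, with origin $O$, and a class $\rho\in E(F)/3E(F)$;
\item a Frobenius-stable pair $x=\{\pm P\}$ with $P\in E(\bar F)\setminus\{O\}$, that is, an $F$-point of $E/\{\pm1\}$ other than the image of $O$;
\item a number $\eta\in\{0,1\}$, which must be $0$ unless $2P=O$.
\end{itemize}
If $p=2$ we require $P\in E(F)$ and $\eta=0$. An isomorphism of data is an isomorphism of the underlying schemes, not necessarily $F$-linear, that matches $O$, $\rho$ and $x$; the numbers $\eta$ must agree.

\begin{theorem}\label{th:cubic}
The isomorphism classes of groups $G(A)$ for which $\Pf(A)$ defines a smooth plane cubic are in bijection with the isomorphism classes of data. The group with datum $(E,\rho,x,\eta)$ satisfies
\[
|\Aut(G(A))|=q^{18f}\cdot s\cdot|E[3](F)|\cdot|\Aut(E,\rho,x)|,
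\]
where
\[
s=\begin{cases}
(q-1)^2,& P\in E(F),\ 2P\ne O,\\
q^2-1,& P\notin E(F),\\
|\GL_2(F)|,& 2P=O,\ \eta=0,\ p\text{ odd},\\
2(q-1)^2,& 2P=O,\ p=2,\\
q(q-1),&\eta=1.
\end{cases}
\]
\end{theorem}

\noindent
The case $p\ge5$, $\rho=0$, $P\in E(F)$, $\eta=0$ is due to Maglione and Stanojkovski \cite{MS}. The groups of \cite{SV} are those with $\rho=0$, $2P=O$ and $\eta=0$.

\begin{remark}
A comparison with \cite[Thm.~1.1]{SV} requires three corrections to that statement. First, the central automorphisms of the abstract group number $q^{18f}$, rather than $q^{18}$. Second, in characteristic~$3$ the curves $y^2=x^3-\delta x$ have extra automorphisms, which identify some of the groups. For instance, substituting $y_1+y_3$ for $y_1$ in the matrix $\mathrm B_{1,1}$ of \cite{SV}, and adding the first row and column to the third, gives $\mathrm B_{2,1}$. Third, $\delta$ matters only modulo fourth powers: congruence by $\mathrm{diag}(1,\lambda,\lambda^2)$ and a rescaling of the variables turn $\mathrm B_{1,\delta}$ into $\mathrm B_{1,\delta\lambda^4}$.
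\end{remark}

\subsection{Generalization 1: arbitrary matrices of linear forms}

A non-empty matrix with entries in $T$ is \emph{concise} if its entries span $T$ and both its rows and its columns are linearly independent over $F$. Matrices are \emph{equivalent}, written $B\sim B'$, if $B'=MBN$ for invertible matrices $M,N$ over $F$. Alternating matrices $A,A'$ are \emph{similar} if
\begin{equation}\label{eq:sim}
\lambda A'=a^\top Aa\qquad(\text{and }\lambda Q_{A'}=Q_A\circ a\text{ if }p=2)
\end{equation}
for some $a\in\GL_m(F)$ and $\lambda\in F^\times$. Let $\Sigma(A)$ be the group of those $a$ for which \eqref{eq:sim} holds with $A'=A$ and some $\lambda$. The semilinear group $\GaL(T)$ acts on matrices entrywise, and we put
\[
\Gamma(A)=\{\gamma\in\mathrm P\GaL(T)\mid\gamma A\sim A\}.
\]
Let $\iota(A)$ be the number of similarity classes among the matrices $\gamma A$ with $\gamma\in\Gamma(A)$. Finally, the \emph{adjoint algebra} of a concise alternating matrix $A$ is
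\[
R(A)=\{a\in\Mat_m(F)\mid a^\top A=Aa^*\text{ for some }a^*\in\Mat_m(F)\}.
\]
The map $a\mapsto a^*$ is an involution of $R(A)$.

\begin{theorem}\label{th:all}
Let $A$ be concise and alternating. If $f>1$, assume that $\g(A)$ is indecomposable. Then
\[
|\Aut(G(A))|=q^{mnf}\cdot|\Sigma(A)|\cdot|\Gamma(A)|\,/\,\iota(A).
\]
\begin{enumerate}
\item[(1)] If $A=\widehat B$ for a matrix $B$ of any shape, then $\iota(A)=1$. If $A'=\widehat{B'}$ also satisfies the hypotheses, then $G(A)\cong G(A')$ if and only if $\gamma A\sim A'$ for some $\gamma\in\GaL(T)$.
\item[(2)] If $p$ is odd, then $\iota(A)\le2^r$, where $r$ counts the simple factors of $R(A)/\mathrm{rad}\,R(A)$ on which $*$ is the adjoint involution of a symmetric bilinear form.
\end{enumerate}
\end{theorem}

\noindent
For $f=1$ this covers every group of class $2$ and exponent $p$ whose centre equals its derived subgroup. The factor $\iota(A)$ cannot be omitted; see Remark~\ref{rk:iota}.

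\subsection{Generalization 2: Hessians in any number of variables}

Let $g$ be a cubic form in $d\ge2$ variables over a field of characteristic not $2$ or $3$. Write $g(y)=\theta(y,y,y)$ with $\theta$ symmetric and trilinear, so that the Hessian matrix is $\HM(g)=6\,\theta(\cdot,\cdot,y)$. Harrison's \emph{centre} \cite{Ha} of $g$ is
\[
Z(g)=\{z\in\Mat_d\mid\theta(zu,v,w)=\theta(u,zv,w)\text{ for all }u,v,w\}.
\]
We call $g$ \emph{central} if $Z(g)$ consists of the scalars. We write $\Lin(g)\le\mathrm{PGL}_d$ for the stabilizer of the line spanned by $g$.

\begin{theorem}\label{th:hess}
\begin{enumerate}
\item[(1)] Let $p\ge5$, let $g$ be a central cubic form over $F$, and put $A=\widehat{\HM(g)}$. Then
\[
|\Aut(G(A))|=q^{2d^2f}\cdot|\GL_2(F)|\cdot|\{\gamma\in\mathrm P\GaL_d(F)\mid\gamma g\in F^\times g\}|.
\]
Two central forms give isomorphic groups if and only if they agree up to a scalar and a semilinear change of variables.
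\item[(2)] For every linear algebraic group ${\bf T}$ over $\Q$, with any model over a localization $\Z[1/N]$, there is an integral cubic form $g$, in $d$ variables say, with the following property. For all finite fields $F$ of sufficiently large characteristic, $A=\widehat{\HM(g)}$ satisfies
\[
|\Aut(G(A))|=q^{2d^2f}\cdot|\GL_2(F)|\cdot|{\bf T}(F)|\cdot|\Gal(F/\F_p)|.
\]
\end{enumerate}
\end{theorem}

\noindent
For example, ${\bf T}$ may be the $k$-torsion subgroup of any abelian variety over $\Q$, for any~$k$.

\subsection{Generalization 3: all unipotent group schemes}

A \emph{Frobenius set} is a finite Boolean combination of sets of primes defined by the solvability of polynomial congruences \cite{La,BMS}. A function on the primes is \emph{POFS} if it is polynomial on each member of a finite partition of the primes into Frobenius sets. It is \emph{PORC} if it is polynomial on the residue classes modulo some integer. Finitely many primes affect neither property.

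Let ${\bf G}$ be an affine group scheme of finite type over $\Z$ with unipotent generic fibre. Let $\g$ be its Lie algebra over $\Q$, and let ${\bf H}$ be the automorphism group scheme of a Lie ring that is a lattice in $\g$. The absolute Galois group of $\Q$ acts on the component group of ${\bf H}_{\bar\Q}$ and on the based root datum of the reductive quotient of ${\bf H}^\circ_{\bar\Q}$. Let $L({\bf H})$ be the finite Galois extension of $\Q$ cut out by these two actions.

\begin{theorem}\label{th:pofs}
\begin{enumerate}
\item[(1)] For every $f$, the function $p\mapsto|\Aut({\bf G}(\F_{p^f}))|$ is POFS.
\item[(2)] The function $p\mapsto|\Aut({\bf G}(\F_p))|$ is PORC if and only if $L({\bf H})/\Q$ is abelian.
\item[(3)] Assume that $\g$ is non-abelian and absolutely indecomposable, and put $c=\dim(\g/\g')\dim Z(\g)$. Then, for all finite fields $F$ of sufficiently large characteristic,
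\[
|\Aut({\bf G}(F))|=q^{c(f-1)}\cdot|{\bf H}(F)|\cdot|\Gal(F/\F_p)|.
\]
\end{enumerate}
\end{theorem}

\noindent
Theorem~\ref{th:hess}(2) is a converse to (3): up to an explicit factor, the point count of every linear algebraic group occurs, already in class $2$. The following corollary removes the hypothesis of \cite[Cor.~1.7]{SV} that $\delta$ be a fourth power.

\begin{corollary}\label{cor:porc}
Let $E$ be an elliptic curve over $\Q$ and $P\in E(\Q)\setminus\{O\}$. For large $p$, let $G_p$ be the group with datum $(E,0,\{\pm P\},0)$ over $\F_p$. Then $p\mapsto|\Aut(G_p)|$ is PORC if and only if $\Q(E[3])/\Q$ is abelian. It is never PORC if $j(E)=1728$.
\end{corollary}

\subsection{Context and related research}

\subsubsection{Adjoint algebras and vector bundles}
The study of automorphisms through adjoint algebras and centroids is due to Brooksbank and Wilson \cite{BW,Wi}; see also \cite{GS}. The adjoint algebras attached to plane cubics were investigated in \cite{MS}. Lemmas~\ref{lem:hat} and~\ref{lem:disc} are instances of standard principles for Hermitian forms in additive categories \cite{QSS}. The dictionary between matrices and sheaves is classical \cite{Be}, and Pfaffian representations of plane cubics over algebraically closed fields are described in \cite{BK}. The key to Theorem~\ref{th:main} is Proposition~\ref{prop:scalar}, by which every symmetry of the sheaf lifts to the group. Factorizations of abstract automorphisms like that of Lemma~\ref{lem:semi} appear, for particular classes of two-step nilpotent groups, in \cite{Ta}.

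\subsubsection{Linear algebraic groups}
Bryant and Groves \cite{BG} realized linear algebraic groups by automorphisms of nilpotent Lie algebras, without a bound on the class. Our Theorem~\ref{th:hess}(2) starts from a theorem of Gordeev and Popov \cite{GP} and uses a rank gadget in the spirit of \cite{FGS}. Theorem~\ref{th:pofs} rests on the classical order formulas of Lang and Steinberg; compare \cite{BP}. The POFS property was shown in \cite[Cor.~1.8]{SV} for the groups considered there.

We do not treat general $2$-groups of class $2$, and we say nothing about immediate descendants.

\subsection{Organization and notation}
Section~\ref{s:groups} translates isomorphisms of groups into statements about matrices. Section~\ref{s:loci} deals with Pfaffian hypersurfaces, and Section~\ref{s:alg} with cubic forms and point counts. Section~\ref{s:proofs} assembles the proofs. We write $\g'$ for the derived algebra of $\g$, and $A(v,w)=v^\top Aw$.

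\section{Groups and Lie algebras from alternating forms}\label{s:groups}

\subsection{Semilinearity}

\begin{lemma}\label{lem:semi}
Let $\g$ and $\h$ be non-abelian indecomposable Lie algebras of finite dimension over $F$. Let $I$ be the set of additive maps $\h\to Z(\h)$ that vanish on $\h'$. Then $1+I$ is a group of automorphisms of the Lie ring $\h$. For every isomorphism of Lie rings $\alpha:\g\to\h$, the coset $(1+I)\alpha$ contains a semilinear isomorphism.
\end{lemma}

\begin{proof}
Since $\h$ has no abelian direct summand, $Z(\h)\subseteq\h'$. Hence $I^2=0$, and the first claim follows.

Let $C$ be the centroid of the Lie ring $\h$, that is, the ring of additive maps $c$ with $c[x,y]=[cx,y]=[x,cy]$. It contains $F$, and $I$ is an ideal of $C$. For $c,c'\in C$ we have $cc'[x,y]=[cx,c'y]=c'c[x,y]$. So $cc'-c'c$ kills $\h'$ and therefore has central image. Thus $C/I$ is commutative.

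The ring $C_F$ of $F$-linear elements of $C$ is finite and, by indecomposability, has no idempotents other than $0$ and $1$. It is therefore local. Every $c\in C$ is congruent modulo $I$ to $-\sum_{\lambda\in F^\times}\lambda c\lambda^{-1}\in C_F$. So $C/I$ is a commutative local ring containing $F$, and the roots of $t^q-t$ in it are exactly the elements of $F$.

For $\lambda\in F$, the element $\alpha\lambda\alpha^{-1}\in C$ is a root of $t^q-t$. Hence $\alpha\lambda\alpha^{-1}\equiv\sigma(\lambda)\bmod I$ for an automorphism $\sigma$ of $F$. The map
\[
\tilde\alpha=-\sum_{\lambda\in F^\times}\sigma(\lambda)^{-1}\alpha\lambda
\]
is $\sigma$-semilinear, and $\tilde\alpha\alpha^{-1}\equiv-(q-1)=1\bmod I$.
\end{proof}

\subsection{From groups to matrices}

\begin{proposition}\label{prop:count}
Let $A,A'$ be concise alternating $m\times m$ matrices. If $f>1$, assume that $\g(A)$ and $\g(A')$ are indecomposable. Then $G(A)\cong G(A')$ if and only if $\gamma A$ is similar to $A'$ for some $\gamma\in\GaL(T)$. Moreover,
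\[
|\Aut(G(A))|=q^{mnf}\,|\Sigma(A)|\,|\Gamma(A)|/\iota(A).
\]
\end{proposition}

\begin{proof}
Both groups have derived subgroup $T$. An isomorphism therefore has the form $(v,t)\mapsto(\alpha v,\gamma t+\kappa(v))$, with additive bijections $\alpha$ of $F^m$ and $\gamma$ of $T$. Preservation of commutators and squares gives
\begin{equation}\label{eq:pair}
\gamma(A(v,w))=A'(\alpha v,\alpha w),\qquad\gamma(Q_A(v))=Q_{A'}(\alpha v)\ \text{ if }p=2.
\end{equation}
Conversely, given such a pair $(\alpha,\gamma)$, the condition on $\kappa$ is
\[
\kappa(v+w)-\kappa(v)-\kappa(w)=\delta(v,w):=\beta'(\alpha v,\alpha w)-\gamma(\beta(v,w)).
\]
By \eqref{eq:pair}, the biadditive map $\delta$ is symmetric, and it is alternating if $p=2$. For odd $p$, a solution is $\kappa(v)=\delta(v,v)/2$. For $p=2$, a solution is $\kappa(\sum v_ie_i)=\sum_{i<j}v_iv_j\delta(e_i,e_j)$, where $(e_i)$ is an $\F_2$-basis. So each pair comes from exactly $|\Hom_{\F_p}(F^m,T)|=q^{mnf}$ isomorphisms.

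The map $\alpha\oplus\gamma$ is an isomorphism of Lie rings $\g(A)\to\g(A')$. Elements of $1+I$ act trivially on the derived algebra and on the abelianization. By Lemma~\ref{lem:semi}, or trivially if $f=1$, the maps $\alpha$ and $\gamma$ are thus semilinear for a common $\sigma$. Writing $\alpha=a\circ\sigma$ with $a\in\GL_m(F)$, we may restate \eqref{eq:pair} as $\gamma A=a^\top A'a$, together with $Q_{\gamma A}=Q_{A'}\circ a$ if $p=2$. This proves the first claim, since scalars can be absorbed into $\gamma$.

For $A'=A$, map the group of pairs $(\alpha,\gamma)$ to $\mathrm P\GaL(T)$. The kernel is $\Sigma(A)$. The image is the stabilizer in $\Gamma(A)$ of the similarity class of $A$, which has index $\iota(A)$.
\end{proof}

\subsection{Equivalence versus similarity}

Matrices with entries in $T$ form an abelian category, in which a morphism $B\to B'$ is a pair $(x,x')$ of constant matrices with $xB=B'x'$. It is the category of representations of the quiver with two vertices and $n$ parallel arrows. Isomorphism in it is equivalence, and the Krull--Schmidt theorem holds. For concise alternating $A$, the map $a\mapsto(a^\top,a^*)$ is an anti-isomorphism $R(A)\to\End(A)$. Note also that $\Sigma(A)\subseteq R(A)^\times$.

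\begin{lemma}\label{lem:hat}
If $\widehat B\sim\widehat{B'}$, then $\widehat B$ and $\widehat{B'}$ are similar.
\end{lemma}

\begin{proof}
We have $B\oplus B^\top\sim B'\oplus B'^\top$. By the Krull--Schmidt theorem, for each indecomposable $D$, the matrices $B$ and $B'$ have equally many summands equivalent to $D$ or $D^\top$. So $B'$ is obtained from $B$ by equivalences and by transposing some direct summands. Both operations give \eqref{eq:sim} with $\lambda=1$: for an equivalence use a block diagonal matrix $a$, and for a transposition use $(u,w)\mapsto(w,-u)$ on the summand concerned.
\end{proof}

If $A'=MAN$ is alternating, then so is $M^{-1}A'M^{-\top}=AN M^{-\top}$. For odd $p$, a matrix $Az$ is alternating if and only if $z^\top A=Az$. Hence:
\begin{equation}\label{eq:As}
\text{every alternating }A'\sim A\text{ is congruent to }Az\text{ for a unit }z=z^*\in R(A).
\end{equation}

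\begin{lemma}\label{lem:disc}
Let $p$ be odd and $r$ as in Theorem~\ref{th:all}. The alternating matrices equivalent to $A$ form at most $2^r$ similarity classes.
\end{lemma}

\begin{proof}
For $a\in R=R(A)$ we have $a^\top(Az)a=A(a^*za)$. By \eqref{eq:As} it suffices to count the classes of self-adjoint units under $z\mapsto a^*za$, with $a\in R^\times$.

Suppose that $z'\equiv z$ modulo the radical, and put $j=z^{-1}z'-1$. Then $j$ is nilpotent and $j^*z=zj$. The binomial series $a=(1+j)^{1/2}$ is a polynomial in $j$, so $a^*za=za^2=z'$. We may thus count classes in $R/\mathrm{rad}\,R$.

A pair of simple factors swapped by $*$ contributes one class. On a $*$-stable simple factor, the classes are the isometry classes of non-degenerate symmetric, alternating or Hermitian forms of a fixed rank over a finite field. There are two in the symmetric case, and one otherwise.
\end{proof}

\begin{remark}\label{rk:iota}
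Let $F=\F_p$ with $p$ odd, let $A_0$ be the generic alternating $3\times3$ matrix, and put $A=A_0(y_1,y_2,y_3)\oplus A_0(y_4,y_5,y_6)$. Let $\gamma$ multiply $y_1,y_2,y_3$ by a non-square $\nu$ and fix the other variables. Then $\gamma A\sim A$. Suppose that $a^\top Aa=\lambda\,\gamma A$. Setting either triple of variables to zero and taking radicals shows that $a$ is block diagonal. Now $b^\top A_0b=\mu A_0$ implies $(\det b)^2=\mu^3$. So both $\lambda$ and $\lambda\nu$ are squares, a contradiction. Hence $\iota(A)>1$.
\end{remark}

\section{Degeneracy loci and adjoint algebras}\label{s:loci}

\subsection{Integral hypersurfaces}

\begin{lemma}\label{lem:sheaf}
Let $n\ge2$. On square matrices with non-zero determinant, the functor $B\mapsto\coker B$ to sheaves on $\mathbb P^{n-1}$ is fully faithful.
\end{lemma}

\begin{proof}
If $B$ has size $d$, then $0\to\cO(-1)^d\to\cO^d\to\coker B\to0$ is exact. As $H^0$ and $H^1$ of $\cO(-1)$ vanish, the second map is the evaluation of global sections. So a morphism of cokernels extends uniquely to a morphism of the resolutions, that is, to a pair of constant matrices.
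\end{proof}

\begin{lemma}\label{lem:end}
\begin{enumerate}
\item[(1)] If $\Pf(A)$ is absolutely irreducible, then $\End(A)$ is one of the five algebras in Theorem~\ref{th:main}(1).
\item[(2)] If $\det B$ is absolutely irreducible, then $\End(B)=F$. If $B\not\sim B^\top$, then $\End(\widehat B)=F\times F$. Otherwise $\End(\widehat B)=\Mat_2(F)$, and $B$ is equivalent to a symmetric matrix that is not alternating.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\bar F$, consider the square matrices with non-zero determinant, including the empty one. These are the matrices that become invertible over $\bar F(y_1,\dots,y_n)$. They are therefore closed under kernels, images and cokernels of morphisms, and form an abelian category $\mathcal C$. The determinant is multiplicative in short exact sequences. So $B$ is simple in $\mathcal C$, and $A$ has length at most $2$, because $\det A=\Pf(A)^2$.

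(1) A simple object has endomorphism algebra $\bar F$. A sum of two simple objects has $\bar F\times\bar F$ or $\Mat_2(\bar F)$. For a non-split extension of a simple object $S'$ by a simple object $S$, the algebra is local with radical $\Hom(S',S)$, so it is $\bar F$ or $\bar F[\varepsilon]/(\varepsilon^2)$. The $F$-forms of these algebras are the five listed.

(2) Only the last assertion remains. Write $B^\top=MBN$ and put $B_1=MB$ and $z=NM^\top$. Then $B_1^\top=B_1z$, whence $B_1=z^\top B_1z$. So $(z^{-\top},z)$ is an endomorphism of $B_1$, and $z=\pm1$. The matrix $B_1$ is not alternating, as its determinant is neither zero nor a square. In particular $z=1$.
\end{proof}

\begin{proposition}\label{prop:scalar}
Let $p$ be odd, and let $A$ be alternating with absolutely irreducible Pfaffian. Over $F$ or $\bar F$, every constant matrix $z$ with $z^\top A=Az$ is scalar. Consequently $\Sigma(A)=R(A)^\times$, and every alternating matrix equivalent to $A$ is similar to $A$.
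\end{proposition}

\begin{proof}
We work over $\bar F$, with $V=\bar F^m$. If $z$ is not scalar, then $\bar F[z]$ contains an idempotent $e\ne0,1$ or an element $\nu\ne0$ with $\nu^2=0$. Both are self-adjoint.

In the first case $V$ is the orthogonal sum of $eV$ and $(1-e)V$. So $\Pf(A)$ is zero or reducible, a contradiction.

In the second case, let $w_1,\dots,w_k$ be a basis of a complement of $\ker\nu$. Order a basis of $V$ as follows: first the $\nu w_i$, then a basis of a complement of $\nu V$ in $\ker\nu$, then the $w_i$. Since $A(\nu V,\ker\nu)=0$, the matrix of $A$ becomes
\[
\begin{pmatrix}0&0&D\\0&A_1&*\\-D^\top&*&*\end{pmatrix},\qquad D_{ij}=A(\nu w_i,w_j).
\]
So $\det D$ divides $\Pf(A)$. But $A(\nu w_i,w_j)=A(w_i,\nu w_j)=-A(\nu w_j,w_i)$, so $D$ is alternating. Thus $\det D$ is zero or the square of a form of positive degree, again a contradiction.

For $a\in R(A)^\times$, the element $a^*a$ is self-adjoint, hence scalar, and $a^\top Aa=Aa^*a$. So $a\in\Sigma(A)$. The last claim follows from \eqref{eq:As}.
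\end{proof}

\subsection{Plane cubics}

Let $C\subset\mathbb P^2$ be a smooth cubic over $F$. By the Hasse bound it has a rational point $O$. Put $E=(C,O)$ and $\mathcal N_P=\cO_C(P-O)$. We use two known facts.
\begin{itemize}
\item Over any field, $B\mapsto(\coker B)(-1)$ is a bijection from the equivalence classes of linear determinantal representations of $C$ to the non-trivial line bundles of degree $0$ on $C$; see \cite[Prop.~3.1]{Be} and \cite[Thm.~2.1]{IIO}. We write $B_P$ for a matrix corresponding to $\mathcal N_P$.
\item Over $\bar F$, a bundle of rank $2$ and degree $0$ on $C$ is either a sum of line bundles or the unique non-split extension of a line bundle of degree $0$ by itself \cite[Thm.~5]{At}.
\end{itemize}

\begin{proposition}\label{prop:cubic}
The equivalence classes of alternating matrices $A$ whose Pfaffian defines $C$ are in bijection with the pairs $(x,\eta)$ allowed in a datum on $E$. Over $\bar F$, the bundle $\cF(-1)$ is $\mathcal N_P\oplus\mathcal N_{-P}$ if $\eta=0$, and the non-split extension of $\mathcal N_P$ by itself if $\eta=1$.
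\end{proposition}

\begin{proof}
Let $A^\sharp$ be the Pfaffian adjugate of $A$. It is an alternating matrix of quadrics, whose entries are the signed $4\times4$ sub-Pfaffians, and $AA^\sharp=\Pf(A)\cdot1$. Hence $\cF$ is a sheaf on $C$. It has depth $1$ by its resolution, so it is locally free on $C$, and it has rank $2$ since $\det A=\Pf(A)^2$.

At each point of $C$ the matrix $A$ thus has rank $4$, and $A^\sharp$ spans $\bigwedge^2\ker A$. So $A^\sharp$ is a nowhere vanishing section of $(\bigwedge^2\cF^\vee)(2)$, and $\cF(-1)$ has trivial determinant. The resolution also gives $H^0(\cF(-1))=0$. By Atiyah's theorem, $\cF(-1)$ has one of the two stated shapes, with $P\ne O$, and with $2P=O$ if $\eta=1$. The pair $(x,\eta)$ is determined by the bundle, so it is Frobenius-stable. By Lemma~\ref{lem:sheaf} it determines $A$ up to equivalence over $\bar F$, and hence over $F$, by the Noether--Deuring theorem.

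It remains to prove existence. The matrices $\widehat{B_P}$ give exactly the pairs with $P\in E(F)$ and $\eta=0$. This settles the case $p=2$, so let $p$ be odd.

Suppose that $P\notin E(F)$. The set of alternating matrices over $\bar F$ equivalent to $\widehat{B_P}$ is Frobenius-stable. By Proposition~\ref{prop:scalar} it is a single congruence orbit of the connected group $\GL_6(\bar F)$. By Lang's theorem it contains a matrix over $F$.

Suppose that $\eta=1$. Then $B=B_P$ is equivalent to its transpose, so we may take it to be symmetric, by Lemma~\ref{lem:end}. The map $z\mapsto Bz-z^\top B$ sends $\Mat_3(F)$ to the $9$-dimensional space of alternating $3\times3$ matrices of linear forms. It kills the scalars, so some alternating $K$ is not in its image. Put
\[
A=\begin{pmatrix}K&B\\-B&0\end{pmatrix}.
\]
Then $\Pf(A)=\pm\det B$, and $A$ is an extension of $B$ by $B$. A splitting would give $K=Bz_1+z_2B$ with constant $z_1,z_2$. Since $K=(K-K^\top)/2$, we would get $K=Bz-z^\top B$ with $z=(z_1-z_2^\top)/2$. So the extension does not split over $F$, nor over $\bar F$, as the condition is linear.
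\end{proof}

\section{Cubic forms and linear algebraic groups}\label{s:alg}

\subsection{Rigidity of Hessian matrices}

By the symmetry of $\theta$, an element of $Z(g)$ may be moved between any two arguments of~$\theta$.

\begin{lemma}\label{lem:hess}
Let $g$ be a central cubic form. Then $\HM(g)$ is concise and has only scalar endomorphisms. If $\HM(g')\sim\HM(g)$, then $g'$ is a scalar multiple of $g$.
\end{lemma}

\begin{proof}
If $\theta(u,\cdot,\cdot)=0$, then every matrix with image in the line through $u$ lies in $Z(g)$, so $u=0$. As $\theta$ is symmetric, this gives conciseness.

An endomorphism amounts to a pair $(a,b)$ with $\theta(au,v,w)=\theta(u,bv,w)$. This trilinear form is symmetric in $v,w$ and in $u,w$, hence totally symmetric. So $a\in Z(g)$ and $b=a$.

Finally, suppose that $\theta'(u,v,w)=\theta(au,bv,w)$ with $a,b$ invertible. The symmetry of $\theta'$ in $v,w$ gives $b\in Z(g)$, and its symmetry in $u,w$ gives $a\in Z(g)$. So both are scalar.
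\end{proof}

\subsection{Cubic forms with prescribed symmetries}

\begin{proposition}\label{prop:univ}
For every linear algebraic group ${\bf T}$ over $\Q$ there is a central cubic form $g$ over $\Q$ with $\Lin(g)\cong{\bf T}$ over $\Q$.
\end{proposition}

\begin{proof}
By \cite[Thm.~1]{GP}, there is a non-zero finite-dimensional $\Q$-algebra $\cA$, not necessarily associative, whose automorphism group is $\Q$-isomorphic to ${\bf T}$. Let $U=\cA^3\oplus(\cA^*)^3$, with elements $x=(a_1,a_2,a_3,\xi_1,\xi_2,\xi_3)$. Let $Y=Y_0\oplus\Mat_3(\Q)$, where $N=\dim Y_0$ is large, and let $y_{ij}$ be the matrix coordinates of $y\in Y$. Define a cubic form on $U\oplus Y$ by
\[
g(x,y)=h(y)+c(x)+k_y(x),\qquad c(x)=\xi_3(a_1a_2),\qquad k_y(x)=\sum_{i,j}y_{ij}\,\xi_i(a_j).
\]
Put $r_0=\dim U+9$. We choose the cubic form $h$ over $\Q$ so that the following hold over $\bar\Q$.
\begin{enumerate}
\item[(a)] For every non-zero $y\in Y$, the form $\theta_h(y,\cdot,\cdot)$ has rank greater than $r_0$ on $Y_0$.
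\item[(b)] The form $h_0=h|_{Y_0}$ defines a smooth hypersurface, and $\Lin(h_0)$ is trivial.
\end{enumerate}
Both conditions hold on a dense open set, which contains rational points. For (b) this is the theorem of Matsumura and Monsky \cite{MM} that a general hypersurface of degree at least $3$ and dimension at least $2$ has no non-trivial linear automorphisms. For (a), fix $y\neq0$. The linear map $h\mapsto\theta_h(y,\cdot,\cdot)|_{Y_0}$ is onto the symmetric forms on $Y_0$. Those of rank at most $r_0$ have codimension $\binom{N-r_0+1}2$, which exceeds $\dim\mathbb P(Y)=N+8$ for large $N$.

From now on we work over $\bar\Q$. The form $h_0$ is central. Otherwise $Z(h_0)$, which contains all polynomials in each of its elements, would contain an idempotent $e\neq0,1$ or a non-zero $\nu$ with $\nu^2=0$. In the first case $\omega e+(1-e)$, with $\omega$ a primitive cube root of unity, preserves $h_0$. In the second case the image of $\nu$ consists of singular points. Both contradict (b).

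\emph{Step 1: two intrinsic subspaces.} Let $\theta$ be the trilinear form of $g$. We claim that
\begin{equation}\label{eq:intr}
U=\{u\mid\operatorname{rk}\theta(u,\cdot,\cdot)\le r_0\},\qquad Y_0=\{u\mid\theta(u,U,\cdot)=0\}.
\end{equation}
Let $u=(x,y)$. On $Y_0$, the form $\theta(u,\cdot,\cdot)$ agrees with $\theta_h(y,\cdot,\cdot)$, so its rank exceeds $r_0$ if $y\neq0$. If $y=0$, then $Y_0$ lies in its radical, so its rank is at most $r_0$. This gives the first equality and one inclusion of the second. Writing $k_y$ also for the associated symmetric bilinear form, we have
\begin{equation}\label{eq:mixed}
\theta(U,Y,Y)=0,\qquad\theta(x,x',y)=\tfrac13k_y(x,x')\quad(x,x'\in U,\ y\in Y),
\end{equation}
and $k_y$ is non-degenerate when $(y_{ij})$ is invertible. So $\theta(u,U,Y)=0$ forces $x=0$. Then $\theta(u,U,U)=0$ forces $k_y=0$, that is, $y\in Y_0$.

\emph{Step 2: symmetries.} Let $\varphi$ be an invertible linear map preserving $g$. By \eqref{eq:intr} it preserves $U$ and $Y_0$. By (b), after multiplication by a cube root of unity it is the identity on $Y_0$. Then $\theta(\varphi u-u,Y_0,Y_0)=0$ for all $u$, so $\varphi u-u\in U$ by (a). Hence $\varphi(x,y)=(\alpha x+by,y)$ for linear maps $\alpha$ and $b$, and
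\[
(c+k_y)(\alpha x+by)=(c+k_y)(x).
\]
Differentiating at $x=0$ shows that $by=(a_j(y),\xi_i(y))$ is a critical point of $c+k_y$.

The derivatives with respect to $\xi_1$ and $\xi_2$ give $\sum_jy_{ij}a_j(y)=0$ for $i=1,2$. The relation for $i$ forces the linear maps $a_j(y)$ to involve only the variables $y_{i1},y_{i2},y_{i3}$, since a monomial containing any other variable could not cancel. Using both values of $i$, we get $a_j(y)=0$. The derivatives with respect to $a_j$ now give $\sum_iy_{ij}\xi_i(y)=0$ for all $j$, and the same argument yields $\xi_i(y)=0$. Thus $b=0$.

So $\alpha$ preserves $c$ and each quadratic form $\xi_i(a_j)$. Each of the six summands of $U$ is an intersection of radicals of these forms, so $\alpha$ preserves it. It follows that $\alpha$ acts by a single $t\in\GL(\cA)$ on the copies of $\cA$, and by the contragredient of $t$ on the copies of $\cA^*$. Such a map preserves $c$ exactly when $t\in\Aut(\cA)$. Every element of $\Lin(g)(\bar\Q)$ has a representative preserving $g$. Hence the natural $\Q$-homomorphism $\Aut(\cA)\to\Lin(g)$ is bijective on $\bar\Q$-points, and so it is an isomorphism.

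\emph{Step 3: centrality.} Let $z\in Z(g)$. The rank of $\theta(zu,\cdot,\cdot)=\theta(u,z\,\cdot,\cdot)$ is at most that of $\theta(u,\cdot,\cdot)$. By \eqref{eq:intr} we get $zU\subseteq U$, and then $zY_0\subseteq Y_0$. Since $h_0$ is central, we may subtract a scalar and assume that $zY_0=0$. Then $\theta(zu,Y_0,Y_0)=0$ for all $u$, so the image of $z$ lies in $U$.

Let $x,x'\in U$ and $y,y'\in Y$. By \eqref{eq:mixed}, $\theta(zy,x,y')=\theta(y,zx,y')=0$, whence $zy=0$. Therefore $\theta(zx,x',y)=\theta(x,x',zy)=0$, whence $zx=0$. So $z=0$.
\end{proof}

\subsection{Counting points}

Let ${\bf H}$ be an affine group scheme of finite type over $\Z$, and let $L=L({\bf H})$ be defined as in the introduction. Write $\pi_0$ for the component group of ${\bf H}_{\bar\Q}$, and $u$ for the dimension of a maximal connected unipotent subgroup. Write $\Lambda$ and $W$ for the character lattice and the Weyl group of the reductive quotient of the identity component, and $\ell$ for the length function on $W$.

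A finite subgroup $\Delta\le{\bf H}(\Z)$ acts by conjugation on $\pi_0$ and on the based root datum, and this action commutes with that of the Galois group. For $\tau\in\Gal(L/\Q)\times\Delta$ put
\begin{equation}\label{eq:P}
P_\tau(t)=|\pi_0^\tau|\;t^u\,\det(t-\tau\mid\Lambda\otimes\Q)\sum_{w\in W^\tau}t^{\ell(w)}.
\end{equation}
This polynomial depends only on the conjugacy class of the subgroup $\langle\tau\rangle$. We write $\sigma_p\in\Gal(L/\Q)$ for a Frobenius element at $p$, and $\mathrm{Fr}$ for the $p$-power Frobenius map.

\begin{lemma}\label{lem:points}
For all large $p$ and all $\pi\in\Delta$, the map $x\mapsto\pi\,\mathrm{Fr}(x)\,\pi^{-1}$ has exactly $P_{(\sigma_p,\pi)}(p)$ fixed points on ${\bf H}(\bar\F_p)$.
\end{lemma}

\begin{proof}
Choose a Galois number field $K\supseteq L$ over which every component of ${\bf H}_\Q$ has a point and the reductive quotient has a split Borel pair. For each element of $\Gal(K/\Q)\times\Delta$, choose a $K$-point of the reductive quotient that conjugates the image of this pair back to the pair. These finitely many data, together with the unipotent radical, spread out over the ring of integers of $K$ with finitely many primes inverted. Reducing modulo a prime above a large $p$ identifies $\pi_0$ and the based root datum with those of ${\bf H}_{\bar\F_p}$. Under this identification the given map acts as $\tau=(\sigma_p,\pi)$.

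The given map is the Frobenius map of an $\F_p$-form of ${\bf H}_{\bar\F_p}$. By Lang's theorem, its number of fixed points is the product of those on $\pi_0$, on the unipotent radical and on the reductive quotient. The unipotent radical contributes $p$ raised to its dimension. By the Bruhat decomposition \cite[\S2.9]{Ca}, the reductive quotient contributes $p^{N}\det(p-\tau)\sum_{w\in W^\tau}p^{\ell(w)}$, where $N$ is the number of positive roots.
\end{proof}

\begin{lemma}\label{lem:cheb}
Let $L/\Q$ be a finite Galois extension. For $\sigma\in\Gal(L/\Q)$, let $P_\sigma\in\Z[t]$ be a polynomial depending only on the conjugacy class of $\langle\sigma\rangle$. Then $p\mapsto P_{\sigma_p}(p)$ is POFS. If $P_\sigma\ne P_1$ for all $\sigma\ne1$, then this function is PORC if and only if $L/\Q$ is abelian.
\end{lemma}

\begin{proof}
Let $D$ be a subgroup of $\Gal(L/\Q)$. For large $p$, a conjugate of $\sigma_p$ lies in $D$ if and only if the minimal polynomial of an integral generator of $L^D$ has a root modulo $p$. The conjugacy class of $\langle\sigma_p\rangle$ is specified by a Boolean combination of these conditions. This proves the first claim.

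If $L/\Q$ is abelian, then $\sigma_p$ depends only on a residue class of $p$, by the Kronecker--Weber theorem. Otherwise, choose $\sigma\ne1$ in the commutator subgroup. For any $N$, it lifts to the commutator subgroup of $\Gal(L(\zeta_N)/\Q)$, which fixes $\zeta_N$. By Chebotarev's theorem, both $1$ and $\sigma$ are Frobenius elements of infinitely many primes $p\equiv1\bmod N$. So the function is not polynomial on this residue class.
\end{proof}

\section{Proofs of the main results and their corollary}\label{s:proofs}

\subsection{Automorphisms and isomorphisms}

\begin{proof}[Proof of Theorem~\ref{th:all}]
Combine Proposition~\ref{prop:count} with Lemmas~\ref{lem:hat} and~\ref{lem:disc}, noting that $\gamma\widehat B=\widehat{\gamma B}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The matrix $A$ is concise. The Lie algebra $\g(A)$ is indecomposable, since a decomposition would split $F^m$ orthogonally and make the Pfaffian zero or reducible. By Lemma~\ref{lem:sheaf}, we have $\End(\cF)=\End(A)$ and $\Aut(X,\cF)=\Gamma(A)$. So (1) is Lemma~\ref{lem:end}.

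Equivalence implies similarity, by Proposition~\ref{prop:scalar} if $p$ is odd and by Lemma~\ref{lem:hat} if $p=2$. Proposition~\ref{prop:count} thus gives (3), and it gives (2) once we know that $|\Sigma(A)|=s$. For odd $p$ this is part of Proposition~\ref{prop:scalar}.

Let $p=2$ and $A=\widehat B$. If $B\not\sim B^\top$, then $R(A)^\times$ consists of the maps $(u,w)\mapsto(\lambda u,\mu w)$, all of which lie in $\Sigma(A)$. Otherwise we may take $B$ symmetric and not alternating. Then $R(A)=\Mat_2(F)$ acts by $(u,w)\mapsto(au+bw,cu+dw)$, and
\[
Q_A(au+bw,cu+dw)=ac\,u^\top Bu+bd\,w^\top Bw+(ad+bc)\,Q_A(u,w).
\]
This is a multiple of $Q_A$ if and only if $ac=bd=0$. There are $2(q-1)^2$ such invertible matrices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cubic}]
Given $A$ with cubic $C$, choose an origin $O\in C(F)$ and write $\cO_C(1)\cong\cO_C(2O+P_0)$ with $P_0\in E(F)$. Let $\rho$ be the class of $P_0$, and take $(x,\eta)$ from Proposition~\ref{prop:cubic}. Every datum arises in this way, by embedding $E$ with the linear system $|2O+P_0|$.

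Consider a second matrix $A'$, with the analogous notation. The cubics are embedded by complete linear systems. Hence the semilinear projective transformations taking $C$ to $C'$ correspond to the isomorphisms of schemes $\varphi:C\to C'$ that match the bundles $\cO(1)$. Any isomorphism of schemes factors uniquely as $\varphi=\tau_S\circ\alpha$, where $\alpha$ preserves the origins and $\tau_S$ is the translation by a point $S\in E'(F)$. The map $\alpha$ respects the group laws. So $\varphi$ sends the class of $2O+P_0$ to that of $2O'+(\alpha P_0+3S)$, and the condition on $\cO(1)$ reads
\[
\alpha P_0+3S=P_0'.
\]
For given $\alpha$, this has $|E'[3](F)|$ solutions $S$ if $\alpha\rho=\rho'$, and none otherwise.

Translations fix all line bundles of degree $0$. By Proposition~\ref{prop:cubic}, such a $\varphi$ therefore matches $\cF$ with $\cF'$ if and only if $\alpha x=x'$ and $\eta=\eta'$. Theorem~\ref{th:main}(3) now gives the asserted bijection, and we also obtain
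\[
|\Aut(C,\cF)|=|E[3](F)|\cdot|\Aut(E,\rho,x)|.
\]

It remains to identify $\End(\cF)$. If $2P\neq O$, it is a form of $\bar F\times\bar F$, and it splits over $F$ exactly when the summands $\mathcal N_{\pm P}$ are defined over $F$. If $2P=O$, it is $\Mat_2(F)$ for $\eta=0$ and $F[\varepsilon]/(\varepsilon^2)$ for $\eta=1$. Theorem~\ref{th:main}(2) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hess}]
(1) Put $B=\HM(g)$. As $B$ is symmetric, $A$ is the tensor product of $B$ with the standard symplectic form on $F^2$, and $A\sim B\oplus B$. By Lemma~\ref{lem:hess}, $R(A)=\Mat_2(F)$, and the involution is the adjugate. So $\Sigma(A)=\GL_2(F)$. The self-adjoint elements are scalar, so $F^{2d}$ has no proper orthogonal decomposition and $\g(A)$ is indecomposable.

Let $A'=\widehat{\HM(g')}$. By the Krull--Schmidt theorem, $\gamma A\sim A'$ if and only if $\gamma\HM(g)\sim\HM(g')$. By the chain rule, $\gamma\HM(g)$ is congruent to $\HM(\gamma g)$. By Lemma~\ref{lem:hess}, the condition is thus $g'\in F^\times\gamma g$. Now apply Theorem~\ref{th:all}(1).

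(2) Take $g$ from Proposition~\ref{prop:univ} and clear denominators. Centrality is a rank condition on a linear system, so it persists modulo large primes. The isomorphism $\Lin(g)\cong{\bf T}$ extends over $\Z[1/N]$ for some $N$. The reduction of $g$ has coefficients in $\F_p$, so the last factor in (1) equals $f\cdot|\Lin(g)(F)|$.
\end{proof}

\subsection{Variation with the prime}

\begin{proof}[Proof of Theorem~\ref{th:pofs}]
Over $\Q$, the exponential map identifies ${\bf G}$ with $\g$ under the Baker--Campbell--Hausdorff product, and this isomorphism extends over some $\Z[1/N]$. Write $\g_F$ for the tensor product of the chosen lattice with $F$. For large $p$, the Lazard correspondence identifies $\Aut({\bf G}(F))$ with the automorphism group of the Lie ring $\g_F$.

(1) Let ${\bf H}_f$ be the automorphism group scheme of the direct sum of $f$ copies of the lattice. Let $\Delta\le{\bf H}_f(\Z)$ be the symmetric group permuting the copies. The Lie algebra $\g_F\otimes_{\F_p}\bar\F_p$ is the sum of $f$ copies of $\g_{\bar\F_p}$, and its Frobenius map is the coordinatewise one followed by an $f$-cycle $\pi$. Applying Lemma~\ref{lem:points} to ${\bf H}_f$, we get, for large $p$,
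\[
|\Aut({\bf G}(\F_{p^f}))|=P_{(\sigma_p,\pi)}(p).
\]
Every generator of a cyclic group $\langle\sigma\rangle$ has the form $\sigma^k$, with $k$ prime to $f$ and to the order of $\sigma$. Then $\pi^k$ is conjugate to $\pi$ in $\Delta$, so $P_{(\sigma,\pi)}=P_{(\sigma^k,\pi^k)}=P_{(\sigma^k,\pi)}$. Hence Lemma~\ref{lem:cheb} applies.

(2) Let $f=1$. By \eqref{eq:P}, the leading coefficient of $P_\sigma$ is $|\pi_0^\sigma|$, and its order of vanishing at $t=1$ is the rank of $\Lambda^\sigma$. So $P_\sigma=P_1$ forces $\sigma$ to act trivially on both $\pi_0$ and $\Lambda$, that is, $\sigma=1$ in $\Gal(L({\bf H})/\Q)$. Apply Lemma~\ref{lem:cheb}.

(3) Indecomposability over an algebraically closed field is a first-order property of the structure constants. So, for large $p$, the algebra $\g_F$ is indecomposable, and its centre and derived algebra have the same dimensions as those of $\g$. By Lemma~\ref{lem:semi}, the automorphism group of the Lie ring $\g_F$ is the product of $1+I$ and the group of semilinear automorphisms. The first factor has order $q^{cf}$. The second has order $f\,|{\bf H}(F)|$, because $\g_F$ is defined over $\F_p$. Elements of $1+I$ fix $\g_F'\ne0$ pointwise, so the semilinear ones are linear. The two factors therefore meet in a group of order $q^c$.
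\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:porc}]
The stabilizer of $\{\pm P\}$ in the automorphism group scheme of $E$ is $\mu_k$ for some $k\in\{2,4,6\}$. For large $p$, Theorem~\ref{th:cubic} gives
\[
|\Aut(G_p)|=p^{18}\,s(p)\gcd(p-1,k)\cdot|E[3](\F_p)|,
\]
where $s$ is a fixed polynomial. As $|E[3](\F_p)|$ takes finitely many values, this function is PORC if and only if $p\mapsto|E[3](\F_p)|$ is. The first claim follows from Lemma~\ref{lem:cheb}, with $L=\Q(E[3])$ and $P_\sigma=|E[3]^\sigma|$.

If $j(E)=1728$, then $E$ has an equation $y^2=x^3-\delta x$ with $\delta\in\Q^\times$. The points of order $3$ satisfy $3x^4-6\delta x^2-\delta^2=0$, that is, $x^2=\delta(3\pm2\sqrt3)/3$. These two values are Galois conjugate and have opposite signs. So a real root of the quartic has a non-real conjugate. It generates a subfield of $\Q(E[3])$ that is not Galois over $\Q$, and hence $\Q(E[3])/\Q$ is not abelian.
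\end{proof}

\end{document}
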